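\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ma}{{\mathfrak A}}
\newcommand{\mb}{{\mathfrak B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\se}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lko}{L_{\kappa\omega}}
\newcommand{\lkk}{L_{\kappa\kappa}}
\newcommand{\LS}[1]{\mathrm{LS}(#1)}
\newcommand{\DWC}{\diamondsuit(\mathrm{WC})}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFCs}{\mathrm{ZFC}_0}
\def\proof{\noindent{\bf Proof.}\hspace{1mm} }
\def\qed{$\Box$\medbreak}

\title{A Note on Weakly Compact Extensions of \(\lkk\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Shelah and V\"a\"an\"anen:
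if \(\kappa>\omega\) carries a weakly compact diamond and
\(2^\kappa=\kappa^+\), then none of the \((\kappa,\kappa)\)-compact
extensions of \(\lkk\) with the L\"owenheim-Skolem property below
\(\kappa\) contains all the others. Both properties are obtained from
one lemma about an explicitly defined subset of \(\kappa\).
\end{abstract}

Lindstr\"om \cite{Lin69} characterized first order logic by compactness
and the downward L\"owenheim-Skolem property, and Barwise \cite{Bar74}
asked for an analogue at a weakly compact cardinal \(\kappa\). Shelah and
V\"a\"an\"anen \cite{ShVa} showed that the direct analogue is false. For
\(\lko\) and models of size \(\le\kappa\) this takes only a brief
argument with cofinality quantifiers. Their main result
\cite[Theorem 11]{ShVa} concerns \(\lkk\) and models of size \(<\kappa\).
We reprove it here, under the same hypotheses, as Theorem~\ref{main}.

The proof in \cite{ShVa}, the only earlier one we know, builds two
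order-type quantifiers side by side. Below \(\kappa\), a recursion with
four cases keeps them disjoint by means of two stationary sets, copies
the guesses of the diamond sequence into them, and supplies small models
for a list of all sentences. Above \(\kappa\), a second recursion secures
compactness. From that proof we take the order-type quantifiers, the idea
of guessing their initial segments, and the use of \(\kappa^+\) elementary
extensions in the second recursion.

Three observations make the rest
unnecessary. First, the guess made at a cardinal \(\lambda\) can be
written into the interval \([\lambda,\lambda^+)\). These intervals are
disjoint, so a one-line definition replaces the recursion below
\(\kappa\) (Lemma~\ref{key}). Second, the guessing alone implies the
L\"owenheim-Skolem property, however the quantifier is continued from
\(\kappa\) on. Third, it is then enough to construct one quantifier. The
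other is obtained by adding a single ordinal.

For abstract logics we refer to \cite[Chapter II]{BarFef85}. The only
closure property we require of them is closure under binary conjunction.
A logic is {\em \((\kappa,\kappa)\)-compact} if a set of \(\kappa\) of its
sentences is satisfiable whenever all subsets of size \(<\kappa\) are. One
then also says that \(\kappa\) is {\em weakly compact for} the logic. It
has \(\LS{<\kappa}\) if each satisfiable sentence has a model of size
\(<\kappa\). A {\em strongest} logic of a given kind is one which has all
logics of that kind as sublogics.

Throughout, \(\kappa\) is an uncountable weakly compact cardinal. In
particular it is inaccessible, and \(|V_\kappa|=\kappa^{<\kappa}=\kappa\).
We call a set \(N\) {\em closed} if it is transitive, \(V_\kappa\se N\),
and every sequence of elements of \(N\) of length \(<\kappa\) belongs to
\(N\).

\begin{dfn} {\rm\cite{ShVa}}
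The formulas of \(\lkk(Q)\) are generated by the rules of \(\lkk\) and the
rule which forms \(Qxy\,\phi\) from \(\phi\). For a set \(\Y\) of
ordinals, the relation \(\models_\Y\) is defined by the usual clauses
together with the following one:
\(\ma\models_\Y Qxy\,\phi(x,y,\vec c)\) if and only if
\[\{\la a,b\ra:\ma\models_\Y\phi(a,b,\vec c)\}\]
well-orders its field with order-type in \(\Y\). The resulting logic is
\(\lkk(Q,\Y)\). If \(\ma\models_\Y\phi\), we call \(\ma\) a
{\em \(\Y\)-model} of \(\phi\).
\end{dfn}

After renaming symbols and variables, any set of at most \(\kappa\)
sentences of \(\lkk(Q)\) is a subset of \(V_\kappa\). The recursive
definition of \(\models_\Y\) does not mention \(\kappa\). It is given by a
formula of set theory with an extra predicate for \(\Y\), which we write as
``\(\ma\models\phi\)''. Fix a finite part \(\ZFCs\) of ZFC, with the extra
predicate allowed in the schemas, which proves the recursive clauses for
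this formula and the existence of order-types.

\begin{lem}\label{abs}
Suppose \(N\) is closed and \(\la N,\in,\Y\cap N\ra\) satisfies \(\ZFCs\).
Then for all models \(\ma\in N\) and sentences \(\phi\in V_\kappa\) in
the vocabulary of \(\ma\),
\[\ma\models_\Y\phi\iff
\la N,\in,\Y\cap N\ra\models\text{``\(\ma\models\phi\)''}.\]
\end{lem}

\proof We use induction on the subformulas of \(\phi\), for all
assignments at once. The atomic and Boolean steps are immediate. So is the
step for a block of existential quantifiers, because \(N\) contains all
sequences of length \(<\kappa\) from \(\ma\). In the step for
\(Qxy\,\psi\), the induction hypothesis says that \(\psi\) defines the
same relation in \(N\) as in \(V\). If \(N\) holds that this relation is
not a well-ordering, its counterexample is a real one. Otherwise \(N\)
contains an isomorphism of the relation onto an ordinal \(\alpha\in N\).
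Then \(\alpha\) is the true order-type, and \(\alpha\in\Y\) if and only if
\(\alpha\in\Y\cap N\). \qed

Let \(\I\) be the weakly compact ideal on \(\kappa\). As in \cite{ShVa},
we use it through the extension property of its positive sets:

\begin{quote}
If \(W\in\I^+\) and \(R_1,\ldots,R_n\se V_\kappa\), then there is an
elementary extension
\[\la V_\kappa,\in,W,R_1,\ldots,R_n\ra\prec
\la N,\in,W^*,R_1^*,\ldots,R_n^*\ra\]
such that \(N\) is closed, \(|N|=\kappa\) and \(\kappa\in W^*\).
\end{quote}

\noindent This is a form of the standard characterization of
\(\I\).\footnote{If \(\I^+\) is defined as the family of
\(\Pi^1_1\)-indescribable subsets of \(\kappa\), use the following result,
essentially due to Baumgartner; see \cite[Lemma 4.1]{Cod19}. Call a closed
model of \(\mathrm{ZFC}^-\) of size \(\kappa\) with \(\kappa\) as an
element a \(\kappa\)-model. If \(W\in\I^+\) belongs to a \(\kappa\)-model
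\(M\), then there is an elementary embedding \(j\) of \(M\) into a
\(\kappa\)-model, with critical point \(\kappa\) and \(\kappa\in j(W)\).
Now choose \(M\) to contain \(V_\kappa\) and the \(R_i\) as well, and put
\(N=j(V_\kappa)\), \(W^*=j(W)\) and \(R_i^*=j(R_i)\).}
Such an extension satisfies ZFC in the expanded language, and its
\(\kappa\)-th rank is the true \(V_\kappa\). Hence
\(R_i=R_i^*\cap V_\kappa\) is an element of \(N\).

\begin{dfn} {\rm\cite{ShVa}}
The principle \(\DWC\) holds at \(\kappa\) if there are sets
\(A_\alpha\se\alpha\), for \(\alpha<\kappa\), such that
\(\{\alpha<\kappa:A_\alpha=a\cap\alpha\}\in\I^+\) for every
\(a\se\kappa\).
\end{dfn}

Let \(\Gamma\) be G\"odel's pairing function. A set \(a\) of ordinals
{\em codes} \(x\) if the relation
\(\{\la\beta,\gamma\ra:\Gamma(\beta,\gamma)\in a\}\) is well-founded and
its Mostowski collapse sends \(0\) to \(x\). Every \(x\in H(\kappa^+)\)
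has a code \(a\se\kappa\). A transitive model of ZFC which contains \(a\)
and \(\kappa\) decodes the same \(x\) from \(a\), and sees that
\(x\in H(\kappa^+)\). Decoding turns a \(\DWC\)-sequence into a Laver
function for weak compactness, in the sense of Hamkins \cite{Ham02}, and
this is how the next proof uses it.

\begin{lem}\label{key}
Suppose \(\DWC\) holds at \(\kappa\). Then there is \(S\se\kappa\) with
the following property. Whenever \(\kappa\le\xi<\kappa^+\), \(Z\se\xi\),
\(Z\cap\kappa=S\) and \(R\se V_\kappa\), there is an elementary extension
\[\la V_\kappa,\in,S,R\ra\prec\la N,\in,S^*,R^*\ra\]
such that \(N\) is closed, \(|N|=\kappa\), \(\xi,R\in N\) and
\(S^*\cap\xi=Z\).
\end{lem}

\proof Let \(A=\la A_\alpha:\alpha<\kappa\ra\) witness \(\DWC\), and put
\[S=\{\alpha<\kappa: A_{|\alpha|}\text{ codes a function \(f\) with }
f(\alpha)=1\}.\]
Given \(\xi\), \(Z\) and \(R\), let \(a\se\kappa\) code the characteristic
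function \(f:\xi\to2\) of \(Z\). Apply the extension property to
\(W=\{\alpha<\kappa:A_\alpha=a\cap\alpha\}\) and the predicates
\(A,a,S,R\). Since \(\kappa\in W^*\), we have
\(A^*_\kappa=a^*\cap\kappa=a\). Thus \(f\) and its domain \(\xi\) belong
to \(N\), and in \(N\) the set \(A^*_\kappa\) codes \(f\) and every
\(\alpha\in[\kappa,\xi)\) has cardinality \(\kappa\). For such \(\alpha\)
the definition of \(S\), read in \(N\), gives
\[\alpha\in S^*\iff f(\alpha)=1\iff\alpha\in Z.\]
Finally, \(S^*\cap\kappa=S=Z\cap\kappa\). \qed

\begin{thm}\label{main} {\rm\cite[Theorem 11]{ShVa}}
Let \(\kappa>\omega\) be weakly compact, and assume \(\DWC\) at \(\kappa\)
and \(2^\kappa=\kappa^+\). Then among the \((\kappa,\kappa)\)-compact
extensions of \(\lkk\) with \(\LS{<\kappa}\) there is no strongest one.
\end{thm}

\proof Take \(S\) from Lemma~\ref{key}, and list the subsets of
\(V_\kappa\) as \(\la R_\alpha:\alpha<\kappa^+\ra\). We define increasing
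ordinals \(\xi_\alpha<\kappa^+\) and sets \(Z_\alpha\se\xi_\alpha\) with
\(Z_\beta\cap\xi_\alpha=Z_\alpha\) for \(\alpha<\beta<\kappa^+\). Start
with \(\xi_0=\kappa\) and \(Z_0=S\), and take unions at limits. At a
successor step apply Lemma~\ref{key} to \(\xi_\alpha,Z_\alpha,R_\alpha\),
and put \(\xi_{\alpha+1}=N\cap\Ord\) and \(Z_{\alpha+1}=S^*\). Let
\[\Y^1=\bigcup_{\alpha<\kappa^+}Z_\alpha,\qquad
\Y^2=\Y^1\cup\{\kappa^+\},\]
and let \(\Y\) be either of these sets. By construction
\(\Y\cap\kappa=S\), and for every \(R\se V_\kappa\) there is an extension
\begin{equation}\label{ext}
\la V_\kappa,\in,S,R\ra\prec\la N,\in,\Y\cap N,R^*\ra
\quad\text{with \(N\) closed and \(\kappa\in N\).}
\end{equation}

\noindent{\bf Claim 1.} A sentence \(\phi\in V_\kappa\) with a
\(\Y\)-model has a \(\Y\)-model in \(V_\kappa\). Hence \(\lkk(Q,\Y)\) has
\(\LS{<\kappa}\).
\medskip

By the Reflection Theorem, choose \(\theta\) of cofinality \(\kappa\) such
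that \(V_\theta\) contains \(\Y\) and a \(\Y\)-model of \(\phi\), and
\(\la V_\theta,\in,\Y\ra\) satisfies \(\ZFCs\). By Lemma~\ref{abs} this
structure satisfies ``\(\phi\) has a model''. Take an elementary
substructure of size \(\kappa\) which includes \(V_\kappa\) and is closed
under sequences of length \(<\kappa\), and let \(\la K,\in,Z\ra\) be its
transitive collapse. Then \(K\) is closed. The collapse fixes \(V_\kappa\)
pointwise, so \(Z\cap\kappa=S\), and there is \(\mb\in K\) such that
\(\la K,\in,Z\ra\) satisfies ``\(\mb\models\phi\)''.

Apply Lemma~\ref{key} to \(\xi=K\cap\Ord\), the set \(Z\), and a code
\(R\se\kappa\) of \(\mb\). We get
\(\la N,\in,S^*\ra\succ\la V_\kappa,\in,S\ra\) with \(\mb\in N\) and
\(S^*\cap K=Z\). Lemma~\ref{abs} for \(K\) gives
\(\mb\models_{S^*}\phi\). By Lemma~\ref{abs} for \(N\), the structure
\(\la N,\in,S^*\ra\) satisfies ``\(\phi\) has a model'', and therefore so
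does \(\la V_\kappa,\in,S\ra\). As \(S=\Y\cap V_\kappa\), Lemma~\ref{abs}
for \(V_\kappa\) shows that the witness is a \(\Y\)-model of \(\phi\).
\medskip

\noindent{\bf Claim 2.} \(\lkk(Q,\Y)\) is \((\kappa,\kappa)\)-compact.
\medskip

Let \(T\se V_\kappa\) be a set of sentences whose subsets of size
\(<\kappa\) all have \(\Y\)-models. For each \(\alpha<\kappa\), Claim~1
applies to the conjunction of \(T\cap V_\alpha\). So by Lemma~\ref{abs},
\[\la V_\kappa,\in,S,T\ra\models
\text{``for every ordinal \(\alpha\), \(T\cap V_\alpha\) has a model''}.\]
Take the extension (\ref{ext}) for \(R=T\), and there put
\(\alpha=\kappa\). Since \(T^*\cap V_\kappa=T\), we obtain \(\mb\in N\)
such that \(\la N,\in,\Y\cap N\ra\) satisfies ``\(\mb\models\phi\)'' for
all \(\phi\in T\). By Lemma~\ref{abs}, \(\mb\) is a \(\Y\)-model of \(T\).
\medskip

By the two claims, a strongest extension \(\LL\) would have both
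\(\lkk(Q,\Y^1)\) and \(\lkk(Q,\Y^2)\) as sublogics. Let \(P\) be a binary
relation symbol. In \(\LL\), form the conjunction of the sentence
\(\neg Qxy\,P(x,y)\) of the first logic and the sentence \(Qxy\,P(x,y)\)
of the second. It says that \(P\) is a well-ordering of type \(\kappa^+\).
Thus it is satisfiable but has no model of size \(<\kappa\), contrary to
\(\LS{<\kappa}\) for \(\LL\). \qed

The claims use nothing about \(\Y\) except \(\Y\cap\kappa=S\) and
(\ref{ext}). So any larger cardinal can replace \(\kappa^+\) in the
definition of \(\Y^2\). Under the hypotheses of the theorem, a logic which
contains all \((\kappa,\kappa)\)-compact extensions of \(\lkk\) with
\(\LS{<\kappa}\) therefore fails \(\LS{<\mu}\) for every cardinal \(\mu\).

A remark of Hyttinen, recorded without proof at the end of \cite{ShVa},
says that for measurable \(\kappa\) one can drop \(2^\kappa=\kappa^+\).
In that case the above proof needs no recursion at all. Let \(j\) be the
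ultrapower embedding given by a normal measure on \(\kappa\), and put
\(\Y^1=j(S)\) and \(\Y^2=j(S)\cup\{j(\kappa)\}\). Both sets agree with
\(S\) below \(\kappa\) and satisfy (\ref{ext}) with \(N=j(V_\kappa)\) and
\(R^*=j(R)\). Hence both claims hold, and the two logics together define
the order-type \(j(\kappa)\).

\end{document}
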